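# Beat-note superlattices beyond perturbation theory: effective lattice, phase sensitivity and critical depth

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a nonperturbative theory of the beat-note superlattice (BNSL), the long-period trap formed by two standing waves of depth $V_0$ and wavelength ratio close to $(n+1)/n$. Its known description as a large-spacing lattice is of second order in $V_0$ and requires $V_0$ below the recoil energy $E_{B^+}$. We give an effective potential and an effective mass that contain all orders in $V_0$, and prove an error bound that is uniform in the depth. We show that this description holds up to a critical depth $V_c\simeq\frac12E_{B^+}\ln^2 n$, and that no phase-independent description holds above it. Below $V_c$, the effects of phase mismatch and incommensurability on the low-lying bands obey an explicit, exponentially small bound. For the ground-state energy we determine the exponent exactly. At $n=20$ and $V_0=E_{B^+}$, these effects are proved to be below $1.3\times10^{-8}\,V_0$ in the lower part of the effective well.

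## I. Introduction

Trapped-atom interferometers and quantum simulators often need lattice spacings of several microns together with the stability of a retroreflected beam. A BNSL provides both, by superimposing two standing waves of nearly equal wavelength. It was demonstrated in Ref. [1], and has since been used for double-well interferometry [2] and for isolating single atomic layers [3].

Its theory was developed by Petrucciani *et al.* [4]. They derived a second-order effective potential and found numerically that it works up to $V_0\simeq E_{B^+}$, where its amplitude already needs rescaling. In that range they saw no appreciable dependence on the lattice phases or on commensurability, whereas deep lattices were sensitive to both. Their analysis does not give the size of the residual dependence, or say how the range of validity changes with $n$.

General tools cover part of the problem. Local Bloch bands have been used for lattices with a slow envelope [5], and homogenization and adiabatic methods give effective operators for a fixed lattice as the modulation becomes slow [6–8]. Exponentially small phase effects were computed by Fedotov and Klopp [9] and by Marx [10] for a slow potential *added* to a fixed lattice with open gaps. In a BNSL the slow factor multiplies the lattice and switches it off at every node. Moreover, locating the limit of validity requires estimates that remain uniform as the depth grows with $n$.

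In this work, we obtain such estimates and show that a single parameter decides whether the BNSL acts as a large-spacing lattice. The local band picture is standard. The new results are the uniform error bound, the explicit bound on phase and commensurability effects, its sharpness, and the critical depth.

The paper is organized as follows. Section II introduces the model and Section III the effective lattice. Section IV treats phase mismatch, quasi-periodicity and large depths, and Section V gives applications. The proofs are in the Appendices.

## II. System

We consider one particle of mass $m$ in two lattices of equal depth,

$$V_B(x)=V_0\left[1-\cos(k_-x)\cos(k_+x+\phi)\right],\qquad k_\pm=k_1\pm k_2 .$$

The phase of the slow factor has been removed by a translation. Let $E_{B^+}=\hbar^2k_+^2/8m$. We set $z=k_+x$, subtract $V_0$, and measure energies in units of $4E_{B^+}$:

$$H=-\partial_z^2-v\cos(\beta z)\cos(z+\phi),\qquad v=\frac{V_0}{4E_{B^+}},\quad \beta=\frac{k_-}{k_+}\le\frac13 .\tag{1}$$

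A *cell* has length $\pi/\beta$. The commensurate case is $\beta=1/(2n+1)$, but $\beta$ is any positive real number unless stated otherwise.

Let $\mathcal N(E)$ be the number of states per unit length with energy at most $E$. The extended-zone dispersion is $\varepsilon(k)=\inf\{E:\mathcal N(E)\ge k/\pi\}$, and $\varepsilon(0)$ is the bottom of the spectrum. The $j$th band is the range $(j-1)\beta<k\le j\beta$.

We also need the ordinary lattice $-\partial_z^2-A\cos z$. Let $\Lambda(\kappa,A)$ be its lowest band, and let $u_A>0$ be its periodic ground state, with period average $\langle u_A^2\rangle=1$. Define

$$\mu(A)=\Lambda(0,A)=\tfrac14a_0(2A),\qquad D(A)=\langle u_A^{-2}\rangle^{-1},$$

where $a_0$ is the lowest Mathieu characteristic value and $D=m/m^*$ is the inverse effective mass. We write $\mu_v=\mu(v)$ and $D_v=D(v)$. The control parameter is

$$\zeta=\beta\sqrt{(1+v)/D_v}.\tag{2}$$

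Below, $c$ and $C$ are positive absolute constants unless stated otherwise, and $c_j,C_j$ depend only on a band index $j$. The sign $\asymp$ means equality up to such constants.

## III. Nonperturbative regime

The effective lattice is

$$H_{\rm eff}=-\partial_z\,D(v\cos\beta z)\,\partial_z+\mu(v\cos\beta z).\tag{3}$$

It has the period of one cell and does not contain $\phi$. In laboratory units its potential is

$$V_{\rm eff}(x)=V_0+E_{B^+}\,a_0\!\left(\frac{V_0\cos k_-x}{2E_{B^+}}\right).$$

Since $\mu(A)=-A^2/2+O(A^4)$ and $D(A)=1+O(A^2)$, the lowest order of Eq. (3) is the effective lattice of Ref. [4].

**Theorem 1.** Let $\mathcal E=\varepsilon_{\rm eff}(k)-\mu_v$, where $\varepsilon_{\rm eff}$ is the dispersion of $H_{\rm eff}$. If $\zeta\le c$ and $\mathcal E\le cD_v$, then for every $\phi$

$$|\varepsilon(k)-\varepsilon_{\rm eff}(k)|\le C\left(\zeta\mathcal E+\mathcal E^2/D_v+\beta^2v\right).\tag{4}$$

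Set $\Omega=\beta^2+\beta\sqrt{|\mu_v|D_v}$. If $\zeta\le c_j$, the first $j$ bands satisfy

$$\mathcal E\le C_j\Omega,\qquad |\varepsilon(k)-\varepsilon_{\rm eff}(k)|\le C_j\,\zeta\,\Omega .\tag{5}$$

The scale $\Omega$ is, up to constants, the larger of the recoil energy of the long lattice and the oscillation quantum in one of its wells. The relative error is therefore $O(\zeta)$. On any bounded range of depths it is $O(1/n)$, including depths far above $E_{B^+}$.

## IV. General discussion

### A. Phase mismatch and quasi-periodicity

The effects omitted from Eq. (3) that depend on $\phi$ or on commensurability are much smaller than the error (4). The beat changes the quasimomentum $\kappa$ of the fast lattice in steps of $\beta$. The phase acts as a flux through the ring of quasimomenta, so the particle detects it only by tunneling around the Brillouin zone.

To measure this tunneling at energy $E$, define $Y(\kappa;E)\ge0$ by

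$$\Lambda(\kappa,v\cosh Y)=E\quad\text{if }\Lambda(\kappa,v)>E,\qquad Y=0\quad\text{otherwise}.\tag{6}$$

**Theorem 2.** Let $E_1\ge\mu_v$ and $\gamma>0$, and suppose that $E_2=E_1+\gamma+\beta^2/4$ is less than $\Lambda(\frac12,v)$. Put

$$\eta=\frac{v\,(E_2-\mu_v)}{\gamma}\exp\left[-\frac2\beta\int_0^{(1-3\beta)/2}Y(\kappa;E_2)\,d\kappa\right].\tag{7}$$

There is a function $\varepsilon^\#(k)$, independent of $\phi$ and continuous at every $k\notin\beta\mathbb Z$, such that

$$\left|\min\{\varepsilon(k),E_1\}-\varepsilon^\#(k)\right|\le\eta .$$

Consequently, below $E_1$, a change of $\phi$ moves $\varepsilon(k)$ by at most $2\eta$, and every mini-gap inside a band has width at most $2\eta$.

The bound has no unspecified constant. It holds at every depth and needs no arithmetic condition on $\beta$. It also holds for unequal depths, with $v=\max(V_1,V_2)/4E_{B^+}$ and the mean potential subtracted. For moderate depths it has a closed form.

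**Corollary.** Suppose that $b=4\sqrt2E_{B^+}/(\pi V_0)>1$ and $\mu_v\le E_1<-\beta^2/4$. Then Theorem 2 holds with

$$\eta\le\frac{8v\,|\mu_v|}{|E_1|-\beta^2/4}\;b^{\,3-1/\beta}.\tag{8}$$

### B. Exact decay rate

The exponent in Eq. (7) cannot be improved. Define

$$S(v)=\int_0^1Y(\kappa;\mu_v)\,d\kappa>0,$$

and let $E_0(\phi)=\varepsilon(0)$ be the ground-state energy.

**Theorem 3.** Fix $v>0$ and let $1/\beta=N=2n+1$. There is a constant $C$, depending only on $v$, such that for all large $n$ and all $\phi$

$$\sin^2(\phi/2)\,N^{-C}e^{-NS(v)}\le E_0(\phi)-E_0(0)\le N^{C}e^{-NS(v)}.\tag{9}$$

At any fixed depth, the phase dependence is thus nonzero but exponentially small in $n$. The rate is determined by the band structure of an ordinary lattice.

### C. Large-depth regime

Let $\delta=2\pi^2v\beta^2$ be the offset between neighboring sites at the center of a cell.

**Theorem 4.**

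(a) If $\zeta\le c_j$, Theorem 2 applies to the first $j$ bands with $\eta\le C_j\,v\,e^{-c/\zeta}$.

(b) Let $\beta=1/(2n+1)$, and let $n\to\infty$ with $\zeta\to\infty$ and $v\le n^2$. For $\phi=0$ the first two bands lie at $\mu_v+o(\delta)$ and $\mu_v+\delta+o(\delta)$. For $\phi=\pi$ both lie at $\mu_v+\delta/4+o(\delta)$.

The values $\delta$ and $\delta/4$ were estimated in Ref. [4], and part (b) establishes them throughout this range. There the phase changes the first gap by its entire size, so no phase-independent model can reproduce it. The crossover resembles that of a lattice in a parabolic trap [11] and the charge dispersion of a Cooper-pair box [12].

The large-spacing description therefore holds for $\zeta\to0$ and fails for $\zeta\to\infty$. By Eq. (A4), the condition $\zeta\asymp1$ gives

$$\sqrt{2V_c/E_{B^+}}=\ln n-\tfrac14\ln\ln n+O(1),\qquad\text{so}\qquad V_c\simeq\tfrac12E_{B^+}\ln^2n .\tag{10}$$

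## V. Applications

*Tolerances for interferometry.* Take $V_0=E_{B^+}$ and any $\beta\le1/41$, which includes the case $n=20$ of Ref. [1]. Choose $E_1=\mu_v/4-\beta^2/4$, which covers about the lowest three quarters of the effective well. Then $b>1.8$, and Eq. (8) gives $\eta\le32\,v\,b^{-38}$. In laboratory units,

$$2\eta<1.3\times10^{-8}\,V_0 .$$

This bounds every phase-induced level shift and every mini-gap in that energy range, whether or not the lasers are commensurate.

*Choice of depth.* For $n=20$, the leading term of Eq. (10) is $4.5E_{B^+}$. Although the formula is asymptotic, it is of the same order as the value $3E_{B^+}$ at which the gaps computed in Ref. [4] bifurcate. The layer selection of Ref. [3], at $n\approx25$ and about $320E_{B^+}$, takes place far above $V_c$.

## VI. Conclusions and outlook

We have shown that a BNSL acts as the large-spacing lattice (3) up to a depth that grows as $\ln^2n$, and no further. Below that depth, its sensitivity to phase and commensurability is exponentially small.

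Some questions remain open. We have not evaluated the constants in Theorems 1, 3 and 4, so only Theorem 2 and its Corollary give numerical guarantees. The exponent is proved sharp only for the commensurate ground state. Equation (4) does not resolve exponentially small tunneling between cells. Interactions are not included, and unequal depths are covered only by Theorem 2.

## Appendix A: The single lattice

In momentum space the single lattice is $K_\kappa-AT$, acting on $\ell^2(\mathbb Z)$, where

$$(K_\kappa\Psi)_l=(\kappa+l)^2\Psi_l,\qquad (T\Psi)_l=\tfrac12(\Psi_{l+1}+\Psi_{l-1}).$$

For $A>0$ its lowest eigenvalue is simple, with a positive eigenvector. Hence $\Lambda$ is analytic there and $-1\le\partial_A\Lambda<0$. It is even and concave in $A$. It is even and 1-periodic in $\kappa$, and increasing on $[0,\frac12]$.

We use the standard Mathieu asymptotics [13, §28.8]. As $q\to\infty$,

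$$a_0=-2q+2\sqrt q+O(1),\qquad a_1-a_0\sim4\sqrt q,\qquad b_1-a_0\sim32\sqrt{2/\pi}\,q^{3/4}e^{-4\sqrt q}.$$

Here $b_1(2A)=4\Lambda(\frac12,A)$ for $A>0$. Together with $\mu=-A^2/2+O(A^4)$, they give

$$|\mu(A)|\asymp\min(A^2,|A|),\qquad|A\mu'(A)|\le C|\mu(A)|.\tag{A1}$$

*Dependence on the amplitude.* Let $A\ge0$; negative $A$ follows by a shift of $\pi$. On $[0,\pi]$, $u''$ changes sign at most once, from negative to positive, and $u'$ vanishes at both ends. So $u$ is nonincreasing there.

The function $\sigma=\partial_A\ln u_A$ obeys $(u^2\sigma')'=-(\cos z+\mu')u^2$ and $\sigma'(\pi)=0$. Hence $|\sigma'|\le2u^{-2}\int_z^\pi u^2\le2\pi$. Since $\langle u^2\sigma\rangle=0$, it vanishes somewhere. Using also $\mu'=-\langle u^2\cos z\rangle$, we obtain

$$|\partial_A\ln u_A|\le2\pi^2,\qquad|\mu''|\le C,\qquad|\partial_A\ln D|\le C.\tag{A2}$$

*Dispersion.* Write a Bloch function as $uf$. Then $\Lambda-\mu$ is the minimum of $\int u^2|f'|^2/\int u^2|f|^2$ over $f(z+2\pi)=e^{2\pi i\kappa}f(z)$. By Cauchy–Schwarz,

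$$4\sin^2(\pi\kappa)|f(z)|^2\le\frac{2\pi}D\int u^2|f'|^2 .$$

Multiplying by $u^2(z)$ and integrating gives a lower bound. The choice $f=\exp(i\kappa D\int^z u^{-2})$ gives an upper bound. The result is

$$\pi^{-2}D\sin^2\pi\kappa\le\Lambda(\kappa,A)-\mu(A)\le D\kappa^2.\tag{A3}$$

Taking $\kappa=\frac12$ shows that $D$ is comparable to the bandwidth:

$$D(A)\asymp(1+|A|)^{3/4}e^{-4\sqrt{2|A|}},\qquad D\le1.\tag{A4}$$

## Appendix B: Proof of Theorem 1

We compare $H$ and $H_{\rm eff}$ with the same discrete chain. The factorization by the local ground state is the one used in homogenization theory [6].

Translate so that $H=-\partial_z^2-A(z)\cos z$ with $A(z)=v\cos(\beta z+\varphi)$, and translate $H_{\rm eff}$ likewise. Put

$$U(z)=\mu(A(z))-\mu_v\ge0,\qquad z_i=2\pi i,\qquad I_i=[z_i-\pi,z_i+\pi],\qquad y=z-z_i .$$

A subscript $i$ on $A$, $A'$, $U$ or $D$ means evaluation at $z_i$. Let $r_i=\zeta U_i+\beta^2v$.

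Equation (A4) gives $D_i\ge cD_v$ and $\beta v\le C\zeta$. Concavity of $\mu$ gives $U\ge\frac12|\mu_v|\sin^2(\beta z+\varphi)$. With (A1), this implies

$$A_i'^2\le C\zeta^2D_vU_i.\tag{B1}$$

For $|y|\le3\pi$, Taylor's formula and (A2) then give

$$\begin{aligned}&A-A_i=A_i'y+O(\beta^2v),&&|A-A_i|\le C\zeta,\\&(A-A_i)^2\le C\zeta r_i,&&U-U_i=\mu'(A_i)A_i'y+O(r_i).\end{aligned}\tag{B2}$$

*Step 1: a common form.* Work on $I_1\cup\dots\cup I_M$ with Neumann conditions, and measure energies from $\mu_v$. Consider

$$Q(f)=\sum_i\int_{I_i}\left[a|f'|^2+w(U_i+s)|f|^2\right],\qquad\|f\|^2=\int w|f|^2 .$$

For $H$, write $\psi=\rho f$, where $\rho=\alpha_iu_{A_i}$ on $I_i$ and $\alpha_i=1/u_{A_i}(\pi)$. At the ends of each interval $\rho=1$ and $\rho'=0$. The energy is therefore exactly $Q$, with $a=w=\rho^2$ and $s=-(A-A_i)\cos z$.

For $H_{\rm eff}$, take $w=\alpha_i=1$, $a=D_i$ and $s=U-U_i$. This changes the kinetic energy only by a factor $1+O(\zeta)$.

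In both cases $a$ and $w$ are even in $y$, and

$$\int_{I_i}w=2\pi\alpha_i^2,\qquad\int_{I_i}a^{-1}=\frac{2\pi}{\alpha_i^2D_i}.$$

Let $\Delta_i=\max_\pm|A_{i\pm1}-A_i|$. By (A2), passing from $I_i$ to a neighboring interval changes $a$, $w$ and $\alpha_i$ by pointwise factors $1+O(\Delta_i)$.

Let $\bar f_i$ be the $w$-weighted mean of $f$ on $I_i$, and let $\mathcal K_i=\int_{I_i}a|f'|^2$. Cauchy–Schwarz gives

$$\int_{I_i}w|f-\bar f_i|^2\le4\pi^2\mathcal K_i/D_i\le C\mathcal K_i/D_v.\tag{B3}$$

*Step 2: removing $s$.* By (B2), $s=s_o+O(r_i)$, where $s_o$ is odd in $y$ and $|s_o|\le C|A_i'|$. Since $\int_{I_i}ws_o=0$, Eqs. (B1) and (B3) give

$$\left|\int_{I_i}ws_o|f|^2\right|\le C|A_i'|\,\|f\|_{I_i}\|f-\bar f_i\|_{I_i}\le C\zeta\left(\mathcal K_i+U_i\|f\|_{I_i}^2\right).$$

Hence $Q=(1+O(\zeta))Q_0+O(\beta^2v)\|f\|^2$, where $Q_0$ is $Q$ with $s=0$.

*Step 3: discretization.* Let $R_i=\int_{z_i}^{z_{i+1}}a^{-1}$, and define

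$$\mathcal Q(F)=\sum_i\frac{|F_{i+1}-F_i|^2}{R_i}+2\pi\sum_i\alpha_i^2U_i|F_i|^2,\qquad\|F\|^2=2\pi\sum_i\alpha_i^2|F_i|^2 .$$

Given $f$, set $F_i=\bar f_i$. Then $F_{i+1}-F_i=\int\theta_if'$. The function $\theta_i$ rises from 0 to 1 across $I_i$ and falls back to 0 across $I_{i+1}$, with slope proportional to $w$ on each interval. Evenness gives $\int\theta_i/a=R_i$, and $\sum_i\theta_i\le1$.

It follows that $|F_{i+1}-F_i|^2/R_i\le\int\theta_ia|f'|^2$. With Jensen's inequality for the potential and (B3) for the norm,

$$\mathcal Q(F)\le Q_0(f),\qquad\|F\|^2\ge\|f\|^2-CQ_0(f)/D_v.\tag{B4}$$

Conversely, given $F$ with $F_1=F_M=0$, set $f=\sum_iF_ih_i$. Here $h_i(z_l)=\delta_{il}$, and $ah_i'$ is constant between consecutive centers. The two kinetic energies are then equal. On $[z_i,z_{i+1}]$,

$$|f|^2=h_i|F_i|^2+h_{i+1}|F_{i+1}|^2-h_ih_{i+1}|F_{i+1}-F_i|^2.\tag{B5}$$

Put $\nu_\pm=\int_{I_{i\pm1}}wh_i$. For exactly periodic coefficients we would have $\int wh_i=2\pi\alpha_i^2$ and $\nu_+=\nu_-$. Both equalities therefore hold up to $O(\Delta_i\alpha_i^2)$.

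By (B5), the potential energy is at most

$$\sum_i|F_i|^2\left[U_i\int wh_i+\sum_\pm\nu_\pm(U_{i\pm1}-U_i)\right].$$

By (B2), the inner sum is $O(\Delta_i|A_i'|+r_i)\,\alpha_i^2=O(r_i)\,\alpha_i^2$. Also, $\int wh_ih_{i+1}\le C/(D_vR_i)$. Thus

$$\begin{aligned}Q_0(f)&\le(1+C\zeta)\mathcal Q(F)+C\beta^2v\|F\|^2,\\ \|f\|^2&\ge(1-C\zeta)\|F\|^2-C\mathcal Q(F)/D_v.\end{aligned}\tag{B6}$$

*Step 4: the common chain.* Put $G_i=\sqrt{2\pi}\,\alpha_iF_i$, so that $\|F\|^2=\sum_i|G_i|^2$. Then

$$\frac{|F_{i+1}-F_i|^2}{R_i}=(1+O(\zeta))\frac{D_i}{4\pi^2}|G_{i+1}-G_i|^2+O(\Delta_i^2/\zeta)|G_i|^2 ,$$

and $\Delta_i^2/\zeta\le Cr_i$. Up to a factor $1+O(\zeta)$ and a shift $O(\beta^2v)$, the form $\mathcal Q$ therefore equals

$$\sum_i\frac{D_i}{4\pi^2}|G_{i+1}-G_i|^2+\sum_iU_i|G_i|^2 .$$

This expression is the same for both operators.

By the min–max principle, each step changes an eigenvalue $\lambda\le cD_v$ by at most $C(\zeta|\lambda|+\lambda^2/D_v+\beta^2v)$. The condition $F_1=F_M=0$ shifts its index by at most two. Dividing the counting functions by the length and letting $M\to\infty$ proves (4).

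*Step 5: the first $j$ bands.* Let $X=\min\{1,\beta^{1/2}(D_v/|\mu_v|)^{1/4}\}$. Within a distance $X/\beta$ of a cell center, $v-|A|\le vX^2/2\le C$. There $D(A)\le CD_v$ by (A2), and $U\le C|\mu_v|X^2$ by (A1).

Placing $j$ disjoint trial functions in each such region gives

$$\mathcal E\le C_j\left(D_v\beta^2/X^2+|\mu_v|X^2\right)\le C_j\Omega .$$

Finally, (A1) gives $\Omega\le C\zeta D_v$ and $\beta^2v\le C\zeta\Omega$. So (4) implies (5). ∎

## Appendix C: Proof of Theorem 2 and its Corollary

We apply Agmon's method of exponential weights [14] in momentum space. Write $\|\kappa\|$ for the distance from $\kappa$ to the nearest integer.

*Step 1: decomposition into links.* First let $\beta$ be rational, and work in one Bloch fiber. Group the momentum amplitudes as $\Psi(s)=(\psi(s+l))_{l\in\mathbb Z}$. The potential links the quasimomenta $\kappa\pm\beta/2$. Label this link by $\kappa$ modulo 1, and write $\Psi_\pm=\Psi(\kappa\pm\beta/2)$.

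We use the translated form of $H$ from Appendix B and the identity $p^2=\frac12\sum_\pm(p\pm\beta/2)^2-\beta^2/4$. They give

$$\langle\psi,H\psi\rangle=\sum_\kappa\left[\tfrac12\sum_\pm\langle\Psi_\pm,K_\kappa\Psi_\pm\rangle-v\,{\rm Re}\,e^{i\varphi}\langle\Psi_+,T\Psi_-\rangle\right]-\frac{\beta^2}4\|\psi\|^2.\tag{C1}$$

Each link obeys, for $A\ge0$,

$$\tfrac12\sum_\pm\langle\Psi_\pm,K_\kappa\Psi_\pm\rangle-A|\langle\Psi_+,T\Psi_-\rangle|\ge\tfrac12\Lambda(\kappa,A)\sum_\pm\|\Psi_\pm\|^2.\tag{C2}$$

To see this, rotate the phase of $\Psi_+$ so that the cross term is positive. Then apply $K_\kappa\mp AT\ge\Lambda(\kappa,A)$ to $(\Psi_+\pm\Psi_-)/2$ and add.

Let $\tau(\kappa)$ equal 0 for $\|\kappa-\frac12\|\le\beta/2$, equal 1 for $\|\kappa-\frac12\|\ge\beta$, and be linear in between. For $0\le t\le1$, define $H_t$ by multiplying the coupling on link $\kappa$ by $1-t+t\tau(\kappa)$. Thus $H_0=H$, while $H_1$ has no link across the zone boundary.

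*Step 2: a weighted estimate.* Write $Y=Y(\,\cdot\,;E_2)$, which is nondecreasing on $[0,\frac12]$. Define

$$G(x)=\int_0^{\max(x,0)}Y,\qquad\Phi(s)=\beta^{-1}G(\|s\|-\beta/2),\qquad\Phi_\pm=\Phi(\kappa\pm\beta/2).$$

Then $|\Phi_+-\Phi_-|\le Y(\kappa)$, and $\Phi_\pm=0$ whenever $Y(\kappa)=0$.

Let $H_t\psi=\lambda\psi$ with $\|\psi\|=1$ and $\lambda\le E_1$. The quantity ${\rm Re}\langle e^{2\Phi}\psi,H_t\psi\rangle$ is the form of $H_t$ evaluated on $e^\Phi\psi$, with each coupling multiplied by $\cosh(\Phi_+-\Phi_-)$.

Set $M_\kappa=\frac12\sum_\pm e^{2\Phi_\pm}\|\Psi_\pm\|^2$. By (C2) and (6), a link with $Y>0$ contributes at least $E_2M_\kappa$. Any other link contributes at least $\mu_vM_\kappa$. Therefore

$$\gamma\sum_\kappa M_\kappa\le(E_2-\mu_v)\sum_{Y(\kappa)=0}M_\kappa\le E_2-\mu_v .$$

Only links with $\|\kappa-\frac12\|<\beta$ depend on $t$. On them, convexity of $G$ gives $\Phi_++\Phi_-\ge2\beta^{-1}G\big(\frac{1-3\beta}2\big)$. Hence

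$$|\langle\psi,\partial_tH_t\,\psi\rangle|\le v\sum_{\|\kappa-1/2\|<\beta}e^{-\Phi_+-\Phi_-}M_\kappa\le\eta .$$

By the Hellmann–Feynman formula, $\min\{\lambda_i(t),E_1\}$ changes by at most $\eta$ between $t=0$ and $t=1$, for each ordered eigenvalue $\lambda_i$. Integrating over the fibers gives

$$\mathcal N(E-\eta)\le\mathcal N_1(E),\qquad\mathcal N_1(E-\eta)\le\mathcal N(E)\qquad(E<E_1),\tag{C3}$$

where $\mathcal N_1$ counts the states of $H_1$.

*Step 3: $H_1$ is periodic and independent of the phase.* Return to the form (1), and write $p=s+l$ with $-\frac12<s\le\frac12$. The remaining couplings send $(s,l)$ to $(s\pm\beta,l\pm1)$, with independent signs. Multiplying $\psi(p)$ by $e^{-il\phi}$ therefore removes $\phi$.

Moreover, $q=s-\beta l$ is conserved modulo $2\beta$, for any real $\beta$. Thus

$$\mathcal N_1(E)=\frac1{2\pi}\int_0^{2\beta}\#\{i:\lambda_i(q)\le E\}\,dq .$$

A value of $s$ that reaches $\pm\frac12$ decouples continuously, and its energies are at least $\frac14$. Since $E_1<\Lambda(\frac12,v)<\frac14$, the functions $\min\{\lambda_i(q),E_1\}$ are continuous in $q$ and $\beta$.

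In a gap below $E_1$, the value of $\mathcal N_1$ is therefore a multiple of $\beta/\pi$. We take $\varepsilon^\#$ to be the dispersion of $H_1$ truncated at $E_1$. It has the stated properties, and (C3) is the stated bound.

*Step 4: irrational $\beta$.* Approximate $\beta$ by rationals. By Step 3, $\mathcal N_1$ converges at its continuity points below $E_1$. So does $\mathcal N$. Indeed, up to $O(1/L)$ it is the average Dirichlet count per unit length over boxes of length $L$, and the distribution of the two lattice phases over these boxes tends to the uniform one. Since $\eta$ is continuous in $\beta$, Eq. (C3) passes to the limit.

For unequal depths, the cross term of a link is bounded by $v\langle|\Psi_+|,T|\Psi_-|\rangle$, with absolute values taken entrywise. The same proof then applies. ∎

*Proof of the Corollary.* For $\kappa\notin\mathbb Z$, the spectrum of $B=K_\kappa^{-1/2}TK_\kappa^{-1/2}$ is symmetric about zero. Hence

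$$\|B\|^2\le\tfrac12{\rm Tr}\,B^2=\frac14\sum_l\left(\frac1{\kappa+l}-\frac1{\kappa+l+1}\right)^2=\frac{\pi^2}{2\sin^2\pi\kappa}.$$

So $\Lambda(\kappa,A)\ge0$ for $|A|\le\sqrt2\,|\sin\pi\kappa|/\pi$. Since $b=\sqrt2/(\pi v)>1$, we may take $E_2=0$. On $[0,1]$ we then have

$$Y\ge Y_1={\rm arccosh}\max(1,b\sin\pi\kappa).$$

The integral $\int_0^1Y_1\,d\kappa$ vanishes at $b=1$. Its $b$-derivative is $1/b$, as the substitution $x=\cos\pi\kappa$ shows, so it equals $\ln b$.

Since $Y_1\le\ln 2b$, twice the integral in (7) is at least $\ln b-3\beta\ln2b$. This gives (8). ∎

## Appendix D: Proof of Theorem 3

Constants in this Appendix may depend on $v$. Write $Y_0=Y(\,\cdot\,;\mu_v)$. Theorem 1 gives $E_0(\phi)=\mu_v+O(\beta)$.

For $E$ near $\mu_v<0$, the positive solution $A$ of $\Lambda(\kappa,A)=E$ is analytic in $(\kappa,E)$. In particular, $\cosh Y_0-1$ is smooth and nonnegative, so $Y_0$ is Lipschitz. Equation (A3) and $|\partial_A\Lambda|\le1$ give $Y_0\ge c\|\kappa\|$.

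Changing $\cosh Y_0$ by $O(\beta)$ therefore changes $Y_0$ by at most

$$C\min(\sqrt\beta,\ \beta/\|\kappa\|).\tag{D1}$$

*Upper bound.* Apply Theorem 2 with $E_1=\mu_v+C\beta$ and $\gamma=\beta$. By (D1), twice the integral in (7) is at least $S-C\beta\ln N$. This gives the upper bound in (9).

For the lower bound, let $\psi>0$ be the normalized ground state at $\phi=0$, as a function of $p\in2\beta\mathbb Z$. Extend it by zero to odd multiples of $\beta$. With $E=E_0(0)$,

$$(p^2-E)\psi(p)=\frac v4\sum_{\pm,\pm}\psi(p\pm1\pm\beta).\tag{D2}$$

*Step 1: local comparisons.* By (D2) and positivity, the values of $\psi$ at coupled momenta are comparable on any bounded range of $p$.

Let $P_m=(m\beta+\mathbb Z)\cap2\beta\mathbb Z$. This is a progression of step 2, it is $N$-periodic in $m$, and it is coupled only to $P_{m\pm1}$. Let $b_m$ be the value of $\psi$ at the point of $P_m$ in $(-1,1]$.

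Points of $P_m$ that differ by 2 are joined by two couplings. Hence $b_{m\pm1}\asymp b_m$, and $\psi(p)\asymp b_m$ for bounded $p\in P_m$.

In fact $\psi(p)\le Cb_m$ on all of $P_m$. The maximum of $\psi(p)/b_m$ over $m$ and $p\in P_m$ is attained. At that point (D2) gives $p^2-E\le C$, so $p$ is bounded and the previous comparison applies.

*Step 2: a scalar recurrence.* Let $\chi(\kappa+l)$ be the positive normalized solution of

$$(K_\kappa-\mu_v)\chi=v\cosh Y_0(\kappa)\,T\chi .$$

It is analytic in $\kappa$ with values in the domain of $K_\kappa$, and hence in $\ell^1$. Set

$$\xi(p)=\tfrac12[\chi(p+1)+\chi(p-1)],\qquad g_m=\sum_{p\in P_m}\xi(p)\psi(p).$$

Step 1 gives $g_m\asymp b_m$.

Multiply (D2) by $\chi(p)$ and sum over $p\in m\beta+\mathbb Z$. We use $E-\mu_v=O(\beta)$, the bound $\sum_l|\xi(p+l\pm\beta)-\xi(p+l)|\le C\beta$, and Step 1. The result is

$$g_{m+1}+g_{m-1}\le2\left[\cosh Y_0(m\beta)+C\beta\right]g_m.\tag{D3}$$

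*Step 3: a limit on the decay.* Define $Z_m>0$ by $\cosh Z_m=\cosh Y_0(m\beta)+C'\beta$. Then $|Z_{m+1}-Z_m|\le L\beta$, where $L$ is the Lipschitz constant of $Y_0$. For $C'=C+L$, Eq. (D3) gives

$$\frac{g_{m-1}}{g_m}+\frac{g_{m+1}}{g_m}\le e^{Z_m}+e^{-Z_{m+1}}.$$

Let $x=\max_me^{-Z_m}g_{m-1}/g_m$. At a maximizing $m$, the left side is at least $xe^{Z_m}+x^{-1}e^{-Z_{m+1}}$. This forces $x\le1$. The mirror argument also holds, so $g_m\ge e^{-Z_m}g_{m\pm1}$ for all $m$.

By (D1), $\sum_{m=1}^NZ_m\le NS+C\ln N$. Every index can be reached from the maximum of $g$ along one of the two arcs of the ring. On one of them the $Z_m$ add up to at most half of this total, plus a constant.

The kinetic energy of $\psi$ is at most $v$, so half of its weight lies at bounded $p$. Thus $\max_m g_m\ge cN^{-1/2}$. On any fixed bounded range of $p\in2\beta\mathbb Z$, it follows that

$$\psi(p)\ge N^{-C}e^{-NS/2}.\tag{D4}$$

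*Step 4: a loop enclosing the flux.* Write the normalized ground state at phase $\phi$ as $f\psi$. Equation (D2) gives

$$E_0(\phi)-E_0(0)=\frac v4\sum_{p}\ \sum_{p'=p+1\pm\beta}\psi(p)\psi(p')\left|f(p')-e^{i\phi}f(p)\right|^2.\tag{D5}$$

This state also has kinetic energy at most $v$. Since $\psi\le1$, there is a bounded $p_0$ with $|f(p_0)|^2\ge c/N$.

Starting from $p_0$, alternate $n+1$ steps of $1-\beta$ with $n$ steps of $-1-\beta$. The path closes, stays within distance 1 of $p_0$, uses $N$ distinct couplings, and accumulates the phase $\phi$. By Cauchy–Schwarz, the squared differences along it add up to at least $4\sin^2(\phi/2)|f(p_0)|^2/N$.

Inserting this and (D4) into (D5) proves the lower bound in (9). ∎

## Appendix E: Proof of Theorem 4

*(a)* By Theorem 1, we may take $E_1=\mu_v+C_j\Omega$ and $\gamma=\Omega$. Then $E_2-\mu_v\le C_j\zeta D_v$.

For $\frac14\le\kappa\le\frac13$ and small $\zeta$, Eq. (A3) and $|\partial_A\Lambda|\le1$ give $v(\cosh Y-1)\ge cD_v$. Hence $Y\ge c\sqrt{D_v/(1+v)}=c\beta/\zeta$ there. Substitution in (7) proves the claim.

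*(b)* The hypotheses imply $v\to\infty$, $D_v=o(\delta)$ and $\delta\le\pi^2/2$. Each band lies between the corresponding Neumann and Dirichlet eigenvalues of the cell $|z|\le\pi/2\beta$.

The wells are at $z_i=2\pi i-\phi$. Put $A_i=v\cos\beta z_i$ and $y=z-z_i$. For fixed $i$,

$$v-A_i=\delta\,(z_i/2\pi)^2+o(\delta).$$

For the upper bounds, use on $|y|\le\pi$ the single-lattice state with $\kappa=\frac12$, which vanishes at $y=\pm\pi$. By (A3), its single-lattice energy is $\mu_v+o(\delta)$. It concentrates at $y=0$, because its mean value of $1-\cos y$ is at most $1+\Lambda(\frac12,v)/v\to0$. Its energy in $H$ is therefore $\mu_v+(v-A_i)+o(\delta)$. The two lowest wells give the required upper bounds.

For the lower bounds, impose Neumann conditions on each period $|y|\le\pi$ with $|\beta z_i|\le1$. On the rest of the cell the potential exceeds $-0.6v$, which is far above $\mu_v+\delta$.

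On each of these periods, $|v\cos\beta z-A_i|\le L_i|y|$ with $L_i=v\beta^2(|z_i|+\pi)$. For any fixed $a>0$ we have $|y|\le a+(2/a)(1-\cos y)$. So the potential is at least

$$-A_i-aL_i+(A_i-2L_i/a)(1-\cos y),$$

and the last coefficient is positive for large $n$.

Let $\nu=1+\mu_v/v$, which tends to zero. Concavity gives $\mu(A)+A\ge\nu A$ for $0\le A\le v$. The lowest level of the period is therefore at least

$$\mu_v+(1-\nu)(v-A_i)-(a+2\nu/a)L_i .$$

Here $L_i\le C(v-A_i)$ for $|z_i|\ge\pi$, and $L_i\le\delta$ for $z_i=0$. Letting $n\to\infty$ and then $a\to0$ gives the matching lower bounds.

It remains to exclude a second low level in the central period when $\phi=0$. That level is at least $a_1(2v)/4-\delta/4$, which exceeds $\mu_v$ by an amount tending to infinity. ∎
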